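\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stein variational gradient flow in the whole space]
{Global solutions and optimal decay exponent for the Stein variational
gradient flow with Bessel kernel in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stein variational gradient flow is the mean-field limit of a
deterministic algorithm for sampling a density $\pi=e^{-V}$. Its known rates
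of convergence in strong norms require a compact state space or a kernel
adapted to $\pi$. We obtain such rates on $\R^d$, $d\ge1$, for a fixed
translation-invariant kernel, the Green function of $1-\Delta$. The potential
is confining but need not be convex, and the initial datum is any probability
measure with an exponential moment. We construct a global solution which
becomes bounded at once. Its relative entropy is $O(t^{-1}\log^Nt)$, and its
distance to $\pi$ in $L^p$, $1\le p<\infty$, is $O(t^{-1+\e})$. The exponent
$1$ is optimal, and no smoother translation-invariant kernel improves it for
the entropy. The proof combines a polynomial bound on exponential moments, a
Riccati equation along trajectories, and a cancellation in the evolution of
the Stein discrepancy.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the global solvability and the rate of convergence to
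equilibrium of the Stein variational gradient flow in the whole space:
\begin{equation}\label{S}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad (t,x)\in\R^+\times\R^d,\\
&u=-K*(\na\rho+\rho\na V),\\
&\rho|_{t=0}=\rho_0.
\end{aligned}\right.
\end{equation}
Here $\rho(t)$ is a probability measure, the target $\pi=e^{-V}$ is a
probability density, and $K$ is an even positive definite kernel. System
\eqref{S} is the mean-field, continuous-time form of the Stein variational
gradient descent of Liu and Wang \cite{LW}. Its basic property \cite{Liu} is
the identity
\begin{equation}\label{HI}
\frac{dH}{dt}=-I,\qquad H=\int\rho\log\frac\rho\pi\,dx,\qquad
I=\int\rho\,(\dv u-u\cdot\na V)\,dx\ge0.
\end{equation}
The quantity $H$ is the relative entropy, and $\sqrt I$ is called the kernel
Stein discrepancy.

\subsection{A short review of earlier work}
The results closest to ours fall into three groups.

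$\bullet$ For regular kernels on $\R^d$, Lu, Lu and Nolen \cite{LLN} proved
well-posedness and weak convergence to $\pi$, without a rate. By \eqref{HI},
the time average of $I$ over $[0,t]$ is at most $H(0)/t$; see \cite{Korba,SSR}
for discrete versions. This gives no rate for $\rho(t)$ itself, the ``last
iterate''. Duncan, N\"usken and Szpruch \cite{DNS} showed that the
Stein--log-Sobolev inequality $H\le CI$ fails for regular kernels.

$\bullet$ Carrillo, Skrzeczkowski and Warnett \cite{CSW} proved $H\le CI$ on
$\R^d$, and constructed exponentially convergent weak solutions, for kernels
$e^{V(x)-V_0(x)/2}K(x-y)e^{V(y)-V_0(y)/2}$. Here $V_0$ is quadratic, $V-V_0$ is
bounded below, and $\widehat K(\xi)$ is comparable to $(1+|\xi|^2)^{-1}$. They
also showed that, without the weights, even $H^\alpha\le CI$ fails in general
for every $\alpha\ge1$. Other kernels adapted to the target are studied in
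\cite{Chewi,TdH}, and the effect of added Langevin noise in \cite{BK}.

$\bullet$ Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} asked for
sharp rates in strong norms, and treated Riesz kernels on the torus. For the
Coulomb kernel they proved global well-posedness for bounded data and
exponential decay. For smoother kernels they obtained polynomial rates when
the data are regular and close to $\pi$. Their proofs use $\inf\pi>0$.

To our knowledge, no rate in a strong norm was known for \eqref{S} on $\R^d$
with a translation-invariant kernel.

\subsection{The Bessel kernel and the class of targets}
Except in Theorem \ref{T3}, $K$ is the Bessel kernel
\begin{equation}\label{K}
K*f=(1-\Delta)^{-1}f.
\end{equation}
For $d=1$ this is the Laplace kernel $\frac12e^{-|x|}$. For $d\ge2$ it has
the Coulomb singularity considered in \cite{CSW,CCCF}. Any other bandwidth
reduces to \eqref{K} by scaling. Throughout, $V\in C^2(\R^d)$ satisfies
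\begin{equation}\label{V}
x\cdot\na V\ge c_0|x|^m-C_0,\qquad |\na V|\le C_0\w x^{m-1},\qquad
|\na^2V|\le C_0\w x^{n}
\end{equation}
for some $m>1$, $n\ge0$ and $c_0,C_0>0$, where $\w x=(1+|x|^2)^{1/2}$. Every
finite mixture of nondegenerate Gaussians satisfies \eqref{V} with $m=n=2$.
We address two questions.

\smallskip
{\bf (Q1):} Is \eqref{S} globally solvable for concentrated data, although
$\na V$ is unbounded and $K$ is not smooth?

{\bf (Q2):} Does $\rho(t)$ converge to $\pi$ in strong norms from data of any
size, and what is the sharp exponent of decay?
\smallskip

Two comments explain the difficulty.
\begin{enumerate}
\item[(i).] A perturbation located at $x$ is damped at a rate of order
$\pi(x)$. At time $t$ the region $\{\pi\lesssim1/t\}$ has not relaxed, so
$\rho/\pi$ need never be uniformly close to $1$.
\item[(ii).] A bound on $H$ controls $\int\rho V$, but no higher moment. It
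does not prevent a small mass from moving far away and carrying a fixed
amount of entropy with it.
\end{enumerate}

\subsection{Main results and ideas of the proof}
We set
\begin{equation}\label{not}
\begin{gathered}
\sigma=\rho-\pi,\qquad
\cA\phi=\dv\phi-\phi\cdot\na V=\pi^{-1}\dv(\pi\phi),\\
F=\dv u-\sigma,\qquad G=F-u\cdot\na V,\qquad
E=\|F\|_{L^\infty}+\|(1+|\na V|)u\|_{L^\infty}.
\end{gathered}
\end{equation}
Thus $\cA u=\sigma+G$. With the kernel \eqref{K}, the velocity solves
$u-\Delta u+\na\rho=-\rho\na V$. This is the force balance of a viscous
isothermal gas with friction and no inertia, and $F$ corresponds to the
effective viscous flux of Hoff \cite{Hoff}.

\begin{defi}\label{D}
A solution of \eqref{S} on $[0,T_*)$ is a narrowly continuous curve of
probability measures which starts from $\rho_0$, solves \eqref{S} in
distributions for $t>0$, and satisfies, for some $\kappa_0>0$ and all
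$0<\tau<T<T_*$,
\[
\sup_{[\tau,T]}\|\rho(t)\|_{L^\infty}<\infty,\qquad
\sup_{[0,T]}\int e^{\kappa_0|x|}\,d\rho(t)<\infty.
\]
It is called bounded if $\tau=0$ is allowed, and global if $T_*=\infty$.
\end{defi}

\subsubsection{Main result (I): global well-posedness}

\begin{theorem}\label{T1}
Assume \eqref{K} and \eqref{V}. Let $\rho_0$ be a probability measure with
$\int e^{c|x|}\,d\rho_0<\infty$ for some $c>0$. Then \eqref{S} has a global
solution. Every global solution satisfies, for some $\kappa,C,N>0$ and all
$t>0$,
\begin{equation}\label{apriori}
\int e^{\kappa\w x}\rho(t)\,dx\le C(1+t)^2,\qquad
\|\rho(t)\|_{L^\infty}\le C\Bigl(\frac1t+\log^N(2+t)\Bigr).
\end{equation}
If moreover $\rho_0\in L^\infty$, there is exactly one bounded global
solution.
\end{theorem}

\begin{rmk}
The datum may be a Dirac mass, and in particular may have infinite entropy.
We do not claim uniqueness for such data. The next theorem applies to every
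solution.
\end{rmk}

\subsubsection{Main result (II): decay in strong norms}

\begin{theorem}\label{T2}
Assume \eqref{K} and \eqref{V}, and let $\rho$ be a global solution of
\eqref{S}. The following estimates hold for all $t\ge2$.
\begin{enumerate}
\item {\bf (Relative entropy)} There is $N=N(d,m,n)$ such that
\begin{equation}\label{Hrate}
H(t)\le C\,t^{-1}\log^Nt.
\end{equation}
\item {\bf (Lebesgue norms and Stein discrepancy)} For all $\e>0$ and
$1\le p<\infty$,
\begin{equation}\label{Lrate}
\|\rho(t)-\pi\|_{L^p}+\|(\rho(t)-\pi)_+\|_{L^\infty}+\sqrt{I(t)}
\le C_{\e,p}\,t^{-1+\e}.
\end{equation}
\item {\bf (Uniform convergence)} If the solution is bounded and
$\rho_0\ge\exp(-\Theta\w x^\Theta)$ for some $\Theta\ge1$, then
\eqref{Lrate} also holds for $p=\infty$.
\end{enumerate}
\end{theorem}

\begin{rmk}
\begin{enumerate}
\item For $p=1$, \eqref{Lrate} is a rate in total variation. Its exponent is
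twice the one given by \eqref{Hrate} and Pinsker's inequality. Part (3) covers
Gaussian initial data.
\item The constants in (1) and (2) involve the solution only through $\kappa$
and $\int e^{\kappa\w x}d\rho_0$. They depend on $d$ and $V$, while the power
of $t$ does not.
\end{enumerate}
\end{rmk}

\subsubsection{Main result (III): optimality of the exponent}
For a density $f$ and $\lambda>0$, let
\[
\Upsilon_\lambda(f)=\Bigl(\int\frac f{f+\lambda}\,dx\Bigr)^{1/2}.
\]
Its square is a smooth substitute for the volume of $\{f>\lambda\}$.

\begin{theorem}\label{T3}
Assume \eqref{V}, and let $K$ be any even kernel with
$0\le\widehat K(\xi)\le C(1+|\xi|^2)^{-1}$. Let $\rho$ be a bounded global
solution of \eqref{S} such that
\begin{equation}\label{tails}
\sup_{\lambda>0}|\Upsilon_\lambda(\rho_0)-\Upsilon_\lambda(\pi)|=\infty.
\end{equation}
Then, for every $\e>0$,
\begin{equation}\label{low}
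\limsup_{t\to\infty}\,t(\log t)^{2+\e}H(t)=\infty.
\end{equation}
For the kernel \eqref{K} one also has, for all $1\le p\le\infty$,
\begin{equation}\label{low2}
\limsup_{t\to\infty}\,t^{1+\e}\|\rho(t)-\pi\|_{L^p}
=\limsup_{t\to\infty}\,t^{1+\e}\sqrt{I(t)}=\infty.
\end{equation}
\end{theorem}

\begin{rmk}
\begin{enumerate}
\item Since $\Upsilon_\lambda(\pi)\to\infty$ as $\lambda\to0$, condition
\eqref{tails} holds for every compactly supported $\rho_0$. It also holds if
$\rho_0$ and $\pi$ are Gaussians whose covariances have different
determinants.
\item Thus the exponent $1$ in Theorem \ref{T2} is optimal for every target
satisfying \eqref{V}. The lower bound \eqref{low} also applies to the Gaussian
kernel and to all smoother Mat\'ern kernels.
\item We do not determine the best power of the logarithm. We prove no upper
bound for kernels smoother than \eqref{K}, and no statement about the particle
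system.
\end{enumerate}
\end{rmk}

\subsubsection{Idea of the proof}\

\underline{\it (i). Theorem \ref{T1}.} Far from the origin, two nearby
particles drag each other inward more strongly than they repel each other.
Distant particles interact exponentially weakly. Hence an exponential moment
grows only polynomially in time.

Along trajectories the density solves $\dot\rho=-\rho(\rho-\pi+F)$, where $F$
is one derivative smoother than $\rho$. Comparison with $\dot f=-f^2$ then
removes any initial concentration. This comparison is classical for Coulomb
flows \cite{LZ,SV}. It was used with the effective viscous flux by He, Xu and
Zhang \cite{HXZ} for the compressible Navier--Stokes equations, and a related
maximum principle on the torus appears in \cite{CCCF}.

\underline{\it (ii). Theorem \ref{T2}.} By the moment bound, only a ball of
radius $R=\log^2t$ matters. On this ball $\sqrt I$ controls
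$\|\sigma\|_{L^2}$ with a constant polynomial in $R$, although $\inf\pi$ is
exponentially small. This gives \eqref{Hrate}. Slowly growing bounds are used
in a similar spirit in \cite{TV}.

For \eqref{Lrate} we differentiate $I$, as is done in \cite{Korba} to prove
qualitative convergence. The quadratic terms have a good sign, and all the
others carry a factor $E$. So decay of $E$ converts the integral bound on $I$
into a pointwise bound. Together with the equation along trajectories, this
improves the decay of $E$, and we iterate.

\underline{\it (iii). Theorem \ref{T3}.} The total change of
$\Upsilon_\lambda(\rho)$ is at most $C\int\sqrt I\,dt$. Faster decay of $H$
would make this integral finite.

\smallskip
\noindent{\bf Notations:} The constants $c,C>0$ and the exponent $N$ may vary
between occurrences. The exponent $N$ depends only on $d,m,n$. Integrals
without a domain are over $\R^d$, and $B_R=B(0,R)$. We fix $q=d+2$ and
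$\omega(h)=h\log(e+1/h)$. A dot denotes the derivative along a trajectory.

\section{Global well-posedness of the system \eqref{S}}

We first collect the properties of the velocity field. We then prove
\eqref{apriori} and use it to construct solutions.

\subsection{The kernel, the flux and the flow}
Let $k=|\na K|$ and $k_h(z)=k(z)\min\{1,h(1+|z|^{-1})\}$.

\begin{lem}\label{Lker}
For $z\ne0$,
\begin{equation}\label{k1}
0<K\le k\le C(1+|z|^{-1})K,\qquad k(z)\le C|z|^{1-d}e^{-|z|/2}.
\end{equation}
Moreover $\|k_h\|_{L^1}\le C\omega(h)$, and $|z-z'|\le h$ implies
\begin{equation}\label{k2}
\begin{aligned}
|K(z)-K(z')|&\le h\bigl(k(z)+k(z')\bigr),\\
|\na K(z)-\na K(z')|&\le C\bigl(k_h(z)+k_h(z')\bigr).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
With $r=|z|$ and the modified Bessel functions $\mathsf K_\nu$,
\[
K=c_dr^{1-d/2}\mathsf K_{d/2-1}(r),\qquad
k=-K'=c_dr^{1-d/2}\mathsf K_{d/2}(r).
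\]
The standard asymptotics of $\mathsf K_\nu$ and its monotonicity in $|\nu|$
give \eqref{k1}. The bound on $\|k_h\|_{L^1}$ follows by integration.

Since $K''=K+(d-1)k/r$, the function $k$ decreases in $r$, and
$|\na^2K|\le C(1+r^{-1})k$. The first fact gives the first line of
\eqref{k2}. For the second line assume $|z|\le|z'|$. It is immediate if
$h\ge|z|$. Otherwise we integrate $\na^2K$ along a path of length at most $Ch$
which joins $z$ to $z'$ outside $B_{|z|}$.
\end{proof}

\begin{lem}\label{Lflux}
Let $\rho$ be a bounded probability density with
$M=\int e^{\kappa\w x}\rho<\infty$. Then
\begin{gather}
(u,\phi)_{H^1}=\int\rho\,\cA\phi=\int\sigma\cA\phi\quad(\phi\in H^1),
\qquad I=\|u\|_{H^1}^2,\label{weak}\\
E\le C\|\w x^{2m}\sigma\|_{L^q}
\le C(1+\|\rho\|_{L^\infty})^{1-1/q}(1+\log M)^{2m},\label{Eb}\\
\|u\|_{H^1}+\|G\|_{H^1}\le C\|\w x^N\sigma\|_{L^2}.\label{Gb}
\end{gather}
Moreover $|u(x)-u(y)|\le C'\omega(|x-y|)$, where $C'$ is controlled by
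$\|\rho\|_{L^\infty}$ and $M$.
\end{lem}

\begin{proof}
Since $\na\pi+\pi\na V=0$ and $-\Delta K=\delta_0-K$, we have
\begin{equation}\label{uF}
u=-\na K*\sigma-K*(\sigma\na V),\qquad
F=-K*\sigma-\dv\bigl(K*(\sigma\na V)\bigr).
\end{equation}
Identity \eqref{weak} is the weak form of the equation for $u$.

By \eqref{k1}, $\w z^mk\in L^{q'}$. H\"older's inequality and
$\w x\le2\w{x-y}\w y$ give the first bound in \eqref{Eb}. For the second it
suffices to know that $\int\w x^j\rho\le C_j(1+\log M)^j$. This follows by
splitting the integral at $\w x=2\kappa^{-1}\log M$, beyond which
$\w x^j\le C_jM^{-1}e^{\kappa\w x}$.

The symbols of $K$, $\na K$ and $\na^2K$ are bounded with all their
derivatives. The corresponding convolutions are therefore bounded in the norms
$\|\w x^j\cdot\|_{L^2}$, $j\in\mathbb N$. Hence \eqref{Gb} follows from
\eqref{uF} and \eqref{V}. The last assertion follows from \eqref{k2} and
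\eqref{uF}.
\end{proof}

We use two facts from the theory of DiPerna and Lions \cite{DL}. Let $\rho$ be
a narrowly continuous curve of uniformly bounded probability densities on
$[s,T]$. Suppose that it solves the continuity equation with
$u\in L^\infty(s,T;H^1)$.

\smallskip
{\bf (DL1)} For $\beta\in C^1$ with $\beta(0)=0$, the function
$\int\beta(\rho)$ is absolutely continuous on $[s,T]$, with derivative
$\int(\beta(\rho)-\rho\beta'(\rho))\dv u$.

{\bf (DL2)} If $u$ and $\dv u$ are also bounded, then $\rho(t)$ is the image
of $\rho(s)$ under the flow $X(t,\cdot)$ of $u$ started at time $s$. The
Jacobian of the flow is $J=\exp\int_s^t\dv u(t',X(t',x))\,dt'$, and
$\rho(t,X)J=\rho(s)$ almost everywhere.
\smallskip

By Lemma \ref{Lflux}, both apply to any solution when $s>0$, and to a bounded
solution when $s=0$. The flow is the classical one, since $\omega$ is an
Osgood modulus. Along almost every trajectory, $\rho$ is thus a Lipschitz
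function of time, and
\begin{equation}\label{ode}
\dot\rho=-\rho(\rho-\pi+F),\qquad
\dot\sigma=-\rho\sigma-\rho F+\pi u\cdot\na V,\qquad
\dot J=(\sigma+F)J.
\end{equation}
We shall combine \eqref{ode} with the following elementary fact:
\begin{equation}\label{ric}
\text{if $\dot y\le-y^2$ on $[s,t]$ wherever $y>0$, then $y(t)\le(t-s)^{-1}$.}
\end{equation}

Finally, \eqref{HI} holds on the same time intervals. To see this, apply (DL1)
to $\beta(\rho)=\rho\log(\rho+\lambda)$, let $\lambda\to0$, and add
$\frac d{dt}\int\rho V=\int\rho u\cdot\na V$. The exponential moment justifies
the limit and the use of $V$ as a test function.

\subsection{The {\it a priori} estimates}
Let $w=e^{\kappa\w x}$ and $M(t)=\int w\,d\rho(t)$.

\subsubsection{Estimate of the exponential moment}

\begin{lem}\label{Lmom}
There is $\kappa_*\in(0,1]$, depending only on $V$, with the following
property. If $\rho$ is a solution and
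$0<\kappa\le\min\{\kappa_*,\kappa_0/2\}$, then $M$ is continuous on $[0,T_*)$,
locally Lipschitz on $(0,T_*)$, and
\begin{equation}\label{mom}
M'(t)\le C\bigl(1+\|\rho(t)\|_{L^\infty}^{1-1/q}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Continuity follows from narrow continuity and uniform integrability. For
$t>0$ the velocity is bounded, so a cutoff argument gives
$M'=\int\rho u\cdot\na w$. Insert the formula for $u$ and symmetrize. We obtain
$M'=\frac12\iint\Gamma(x,y)\rho(x)\rho(y)$, where
\begin{align*}
\Gamma={}&-(\na w(x)-\na w(y))\cdot\na K(x-y)\\
&-K(x-y)\bigl(\na w(x)\cdot\na V(y)+\na w(y)\cdot\na V(x)\bigr).
\end{align*}
The function $w$ is convex, $\na w=\kappa wx/\w x$ and
$|\na^2w|\le C\kappa w$. Hence
\[
|\na w(x)-\na w(y)|\le C\kappa\min\{1,|x-y|\}\,(w(x)+w(y)).
\]
By \eqref{k1}, the first line of $\Gamma$ is at most
$C\kappa K(x-y)(w(x)+w(y))$.

Put $\ell=\max\{|x|,|y|\}$. We fix $\eta\in(0,\frac12)$ small and then
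$\ell_0\ge1/\eta$ large, and consider three cases.

$\bullet$ {\it $\ell\ge\ell_0$ and $|x-y|\le\eta\ell$.} Then
$|x|,|y|\ge\ell/2$, and \eqref{V} gives
\[
x\cdot\na V(y)\ge c_0(\ell/2)^m-C_0-C_0\eta\ell\w\ell^{m-1}\ge c\ell^m.
\]
The same holds with $x$ and $y$ exchanged. Since $m>1$,
\[
\Gamma\le\kappa K(x-y)(w(x)+w(y))(C-c\ell^{m-1})\le0.
\]

$\bullet$ {\it $\ell\ge\ell_0$ and $|x-y|>\eta\ell$.} By \eqref{k1},
$\Gamma\le C\ell^{m-1}e^{(\kappa-\eta/2)\ell}$. This is bounded if
$\kappa\le\kappa_*:=\eta/4$.

$\bullet$ {\it $\ell<\ell_0$.} Here $\Gamma\le CK(x-y)$.

Therefore $M'\le C+C\|K*\rho\|_{L^\infty}\le C+C\|\rho\|_{L^q}$, which gives
\eqref{mom}.
\end{proof}

\subsubsection{Estimate of $\rho$}

\begin{prop}\label{Pap}
With $\kappa$ as in Lemma \ref{Lmom}, every solution satisfies
\eqref{apriori} on $(0,T_*)$. The constant $C$ depends only on $d$, $V$,
$\kappa$ and an upper bound for $M(0)$.
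\end{prop}

\begin{proof}
Fix $0<\tau<T<T_*$, and set
\[
\overline M=\sup_{[0,T]}M,\qquad \Lambda=(1+\log\overline M)^{2m},\qquad
\varphi(t)=\frac1{t-\tau}+\Lambda^q.
\]
The number $Z=\sup_{(\tau,T]}\|\rho(t)\|_{L^\infty}/\varphi(t)$ is finite.
Given $t\in(\tau,T]$, let $s=(t+\tau)/2$. On $[s,t]$ we have
$\varphi\le2\varphi(t)$, so \eqref{Eb} yields
\[
|F-\pi|\le b:=C(1+Z)^{1-1/q}\varphi(t).
\]
By \eqref{ode}, we may apply \eqref{ric} to $y=\rho-b$. It gives
$\|\rho(t)\|_{L^\infty}\le b+2\varphi(t)$. Thus $Z\le C(1+Z)^{1-1/q}+2$, and so
$Z\le C$. Letting $\tau\to0$, we find
\begin{equation}\label{rhoL}
\|\rho(t)\|_{L^\infty}\le C(t^{-1}+\Lambda^q),\qquad 0<t\le T.
\end{equation}
Since $t^{-1+1/q}$ is integrable at $0$, \eqref{mom} now gives
\[
\overline M\le M(0)+C(1+T)\Lambda^q\le M(0)+C(1+T)\overline M^{1/2}.
\]
Hence $\overline M\le C(1+T)^2$. Inserting this in \eqref{rhoL} with $t=T$
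proves \eqref{apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
In view of Proposition \ref{Pap}, only existence and uniqueness remain.

\smallskip
\noindent{\bf Step 1. Compactness.} Let $\chi_\delta\ge0$ be a standard
mollifier, $K_\delta=\chi_\delta*K$ and $K_0=K$. Let $\rho^j$ solve \eqref{S}
on $[0,T]$ with kernels $K_{\delta_j}$, where $0\le\delta_j\to0$. Suppose that
\[
\int w\rho^j(t)\le C,\qquad \|\rho^j(t)\|_{L^\infty}\le C/t.
\]
By \eqref{Eb}, $\|u^j(t)\|_{L^\infty}\le Ct^{-1+1/q}$. The curves $\rho^j$ are
therefore tight and equicontinuous in the $1$-Wasserstein distance on $[0,T]$.
A subsequence converges narrowly, at every time, to a continuous curve $\rho$
with the same bounds.

For $t>0$ the convergence is weak-$*$ in $L^\infty$, and weak in $L^q$ with any
polynomial weight. Also $K_{\delta_j}\to K$ in $W^{1,q'}$. Hence
$u^j(t)\to u(t)$ pointwise and boundedly, and $\rho^ju^j\to\rho u$ in
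distributions. So $\rho$ is a solution.

\smallskip
\noindent{\bf Step 2. Bounded data with compact support.} For $\delta>0$
consider
\[
\partial_tX(x)=-\int\bigl[\na K_\delta(X(x)-X(y))
+K_\delta(X(x)-X(y))\na V(X(y))\bigr]\rho_0(y)\,dy,
\]
with $X|_{t=0}=\mathrm{id}$. This is an ordinary differential equation in
$C(\operatorname{supp}\rho_0;\R^d)$ whose right side is Lipschitz on bounded
sets. As long as $X$ stays bounded, the image of $\rho_0$ under $X$ solves
\eqref{S} with kernel $K_\delta$.

Its velocity is $\chi_\delta*u$, with $u$ given by \eqref{uF}, and
$\dv(\chi_\delta*u)\ge-\|\pi\|_{L^\infty}-E$. Let $Y=\|\rho\|_{L^\infty}+M$. By
\eqref{Eb} we have $E\le CY$, whence $Y(t)\le Y(0)\exp(C\int_0^tY)$. The
solution therefore exists on $[0,c/Y(0)]$, with $Y\le2Y(0)$ and with support
bounded uniformly in $\delta$. Step 1 gives a bounded, compactly supported
solution of \eqref{S} on this interval.

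We repeat the construction from the final time. By Proposition \ref{Pap}, $Y$
stays bounded on bounded time intervals. So the resulting solution is global.

\smallskip
\noindent{\bf Step 3. General data.} Restrict $\rho_0$ to $B_j$, normalize and
mollify. This gives data as in Step 2 which converge narrowly to $\rho_0$. For
a small fixed $\kappa$, their moments $\int w\rho_0^j$ are bounded. Proposition
\ref{Pap}, Step 1 and a diagonal argument give a global solution.

If $\rho_0\in L^\infty$, then \eqref{ode} and \eqref{Eb} give, for $t\le1$,
\[
\|\rho^j(t)\|_{L^\infty}\le\|\rho^j_0\|_{L^\infty}
\exp\int_0^t(\|\pi\|_{L^\infty}+E^j)\le C\|\rho_0\|_{L^\infty}.
\]
The limit is then a bounded solution.

\smallskip
\noindent{\bf Step 4. Uniqueness.} We follow the Lagrangian proof of
Yudovich's theorem; see \cite{MP}. Let $\rho_1,\rho_2$ be bounded solutions on
$[0,T]$ with the same datum and with flows $X_1,X_2$. Put
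$h(t)=\sup_x|X_1(t,x)-X_2(t,x)|\le Ct$.

Both flows satisfy the equation of Step 2 with $\delta=0$. Subtract the two
equations and use \eqref{k2}, \eqref{V} and $K\le k$. The weights
$\w{X_1(y)}$ and $\w{X_2(y)}$ are comparable, so
\[
|\partial_t(X_1-X_2)(x)|\le C\sum_{i=1}^2
\bigl\|k_{2h}*\rho_i+h\,k*(\w\cdot^N\rho_i)\bigr\|_{L^\infty}\le C\omega(h).
\]
Osgood's lemma gives $h=0$, and hence $\rho_1=\rho_2$. \qed

\section{Decay of the entropy and of the Lebesgue norms}

In this section $\rho$ is a global solution. By \eqref{apriori} and Lemma
\ref{Lflux}, all the quantities in Theorem \ref{T2}, as well as $E$, are
bounded on compact subintervals of $(0,\infty)$. It is therefore enough to
consider large $t$.

We write $R=R(t)=\log^2t$. By \eqref{V}, $\pi$ has all exponential moments.
Hence \eqref{apriori} gives, for all $j\ge0$ and $1\le p<\infty$,
\begin{equation}\label{tail}
\|\w x^j\sigma(t)\|_{L^p(|x|>R)}
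\le C\|\sigma\|_{L^\infty}^{1-1/p}\bigl(t^2e^{-\kappa R/2}\bigr)^{1/p}
\le Ct^{-4}.
\end{equation}

\subsection{Coercivity of the Stein discrepancy}
We recall a classical result of Bogovski\u\i\ \cite[Theorem III.3.1]{Galdi},
which is trivial for $d=1$. If $B$ is a ball and $g\in L^2(B)$ has mean zero,
there is a field $\psi\in H^1_0(B)$ with $\dv\psi=g$ and
$\|\na\psi\|_{L^2}\le C_d\|g\|_{L^2}$. By scaling, $C_d$ does not depend on
$B$.

\begin{lem}\label{Lco}
For large $t$,
\begin{equation}\label{co}
\|\sigma\|_{L^2}\le CR^N\sqrt I+Ct^{-4}.
\end{equation}
\end{lem}

\begin{proof}
Let $r=R^{1-m}$ and $g=\sigma/\pi$. For $|z|\le R$, let $g_z$ be the mean of
$g$ on $B=B(z,r)$. On this ball $|\na V|\le C/r$, so $\pi$ is comparable to
$\pi(z)$. For $\psi\in H^1_0(B)$ take $\phi=\psi/\pi$ in \eqref{weak}. With
Poincar\'e's inequality we get
\[
\Bigl|\int g\dv\psi\Bigr|\le\sqrt I\,\|\psi/\pi\|_{H^1}
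\le C\pi(z)^{-1}\sqrt I\,\|\na\psi\|_{L^2}.
\]
Choosing $\psi$ with $\dv\psi=g-g_z$ yields
\begin{equation}\label{loc}
\pi(z)\|g-g_z\|_{L^2(B(z,r))}\le C\sqrt I.
\end{equation}
If $|z-z'|\le r$, the two balls share a ball of radius $r/2$. Then \eqref{loc}
implies $|g_z-g_{z'}|\le Cr^{-d/2}\pi(z)^{-1}\sqrt I$.

By \eqref{V}, $V$ increases along rays outside a fixed ball. Consequently
$\pi(z)\le C\pi(\theta z)$ for all $\theta\in[0,1]$. Going from $0$ to $z$
along the segment, in at most $2R/r=2R^m$ steps, we obtain
\[
\pi(z)|g_z-g_0|\le CR^mr^{-d/2}\sqrt I.
\]
Together with \eqref{loc}, this gives
$\|\sigma-g_0\pi\|_{L^2(B(z,r))}\le CR^m\sqrt I$. Since $CR^{md}$ such balls
cover $B_R$,
\[
\|\sigma-g_0\pi\|_{L^2(B_R)}\le CR^{m+md/2}\sqrt I.
\]
Finally, integrate $\sigma-g_0\pi$ over $B_R$ and use $\int\sigma=0$. We find
$|g_0|\le CR^N\sqrt I+C\|\sigma\|_{L^1(|x|>R)}$. Now \eqref{co} follows from
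\eqref{tail}.
\end{proof}

\subsection{Decay of the entropy}

\begin{prop}\label{PH}
Estimate \eqref{Hrate} holds.
\end{prop}

\begin{proof}
For $y\ge0$ we have $y\log y-y+1\le|y-1|(1+\log_+y)$. Take $y=\rho/\pi$,
multiply by $\pi$ and integrate. By \eqref{V} and \eqref{apriori},
$H\le CR\|\w x^m\sigma\|_{L^1}$. H\"older's inequality on $B_R$ and
\eqref{tail} then give
\begin{equation}\label{Hp}
H\le CR^N\|\sigma\|_{L^p}+Ct^{-3},\qquad 1\le p\le\infty.
\end{equation}
Taking $p=2$ and using \eqref{co}, we get
\begin{equation}\label{loj}
H\le C_1R^N\sqrt I+C_1t^{-3}.
\end{equation}
If $H(t)\le16C_1t^{-3}$, there is nothing to prove. Otherwise, since $H$ is
nonincreasing, $H(s)\ge2C_1s^{-3}$ on $[t/2,t]$. On this interval \eqref{HI}
and \eqref{loj} give $H'\le-cR(t)^{-2N}H^2$. By \eqref{ric},
$H(t)\le CR(t)^{2N}/t$.
\end{proof}

\subsection{Behavior of $\sigma$ along trajectories}
The next lemma shows that the flux controls $\sigma$ outside a very small set.
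No positivity of $\rho$ is required: a region of vacuum is not filled, but its
volume shrinks exponentially.

\begin{lem}\label{Ltraj}
Let $b\ge2/t$, and suppose that $E\le b$ on $[t/2,t]$. Then $\sigma(t)\le2b$
almost everywhere, and for every $L\ge2$,
\begin{equation}\label{small}
\bigl|\{\sigma(t)<-3Lb\}\bigr|\le b^{-1}e^{-L/2}.
\end{equation}
Moreover, along almost every trajectory which is in this set at time $t$,
\begin{equation}\label{grow}
\rho(t)\ge e^{L/2}\rho(t-1/b).
\end{equation}
\end{lem}

\begin{proof}
Start the flow at $s=t-1/b\ge t/2$. On $[s,t]$ we have
$|F|+|u\cdot\na V|\le b$. Where $\sigma>b$ we have
$\rho\ge\max\{\pi,\sigma\}$, and \eqref{ode} gives
\[
\dot\sigma\le-\rho(\sigma-b)\le-(\sigma-b)^2.
\]
By \eqref{ric}, $\sigma(t)\le2b$.

Next let $y=-\sigma$, so that $\pi=\rho+y$. Where $y\ge b$,
\[
\dot y\le-\rho(y-b)+by\le by.
\]
Since $e<3$, a trajectory with $y(t)>3Lb$ has $y>Lb$ on all of $[s,t]$. Along
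it $\dv u=F-y\le-Lb/2$, and so $J(t)\le e^{-L/2}$. This proves \eqref{grow}.
Such trajectories start in $\{\pi>Lb\}$, a set of measure at most $1/b$. This
proves \eqref{small}.
\end{proof}

\subsection{Evolution of the Stein discrepancy}

\begin{prop}\label{PI}
The function $I$ is locally Lipschitz on $(0,\infty)$. With $A=\cA u$,
\begin{equation}\label{dI}
I'=-\int(\rho+\pi)A^2
+\int\sigma\bigl(AG-\sigma u\cdot\na V+2u\cdot\na G\bigr).
\end{equation}
Consequently $Y=I+t^{-8}$ satisfies, for large $t$,
\begin{equation}\label{dY}
Y'\le CR^NE\,Y.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{weak}, $I=\int\sigma A=\int\sigma^2+Q$, where $Q=\int\sigma G$. The
second equation of \eqref{ode} reads $\dot\sigma=-\sigma\dv u-\pi A$.
Differentiating $\sigma^2J$ along the flow, we get
\begin{equation}\label{ds}
\frac d{dt}\int\sigma^2=-\int\sigma^2\dv u-2\int\pi\sigma A.
\end{equation}

Again by \eqref{weak},
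\[
\int\sigma(s)G(t)=(u(s),u(t))_{H^1}-\int\sigma(s)\sigma(t),
\]
which is symmetric in $s$ and $t$. Hence
\begin{align*}
Q(t)-Q(s)&=\int(\sigma(t)-\sigma(s))(G(t)+G(s))\\
&=\int_s^t\!\!\int(\rho u)(t')\cdot\na(G(t)+G(s))\,dx\,dt'.
\end{align*}
Locally in time, $\rho u$ is bounded in $L^2$. By \eqref{Gb}, $G$ is bounded
and weakly continuous in $H^1$. So $Q$ is locally Lipschitz, and at every
Lebesgue point of $t\mapsto\rho u\in L^2$,
\[
Q'=2\int\rho u\cdot\na G=2\int\sigma u\cdot\na G-2\int\pi AG.
\]
Adding \eqref{ds} and using $A=\sigma+G$ gives
\[
I'=-2\int\pi A^2-\int\sigma^2\dv u+2\int\sigma u\cdot\na G.
\]
Since $\sigma^2\dv u=\sigma A^2-\sigma AG+\sigma^2u\cdot\na V$ and
$2\pi+\sigma=\rho+\pi$, this is \eqref{dI}.

The functions $G$, $u$ and $u\cdot\na V$ are bounded by $E$. By \eqref{Gb},
the last integral in \eqref{dI} is thus at most
$CE\|\w x^N\sigma\|_{L^2}^2$. Now \eqref{dY} follows from \eqref{tail} and
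\eqref{co}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Part (1) is Proposition \ref{PH}. For $0<a<1$ consider the statement
\[
(\mathrm P_a):\qquad E(t)\le C_at^{-a}\quad\text{for all }t\ge1.
\]
By \eqref{Eb} and \eqref{tail},
\begin{equation}\label{Eq}
E\le CR^{2m}\|\sigma\|_{L^q}+Ct^{-4}.
\end{equation}

\noindent{\bf Step 1. A rough decay estimate.} Pinsker's inequality gives
$\|\sigma\|_{L^1}^2\le2H$, and $\|\sigma\|_{L^\infty}\le CR^N$ by
\eqref{apriori}. Thus $\|\sigma\|_{L^q}\le CR^Nt^{-1/(2q)}$. By \eqref{Eq},
$(\mathrm P_a)$ holds with $a=1/(4q)$.

\smallskip
\noindent{\bf Step 2. The improvement.} Assume $(\mathrm P_a)$, and let
$0<\delta<a$ and $\tau=\frac12t^{a-\delta}$. The integral of $R^NE$ over
$[t-\tau,t]$ is bounded. By \eqref{dY}, $Y(t)\le CY(s)$ for every $s$ in this
interval. Averaging in $s$ and using \eqref{HI} and \eqref{Hrate}, we obtain
\[
I(t)\le C\tau^{-1}H(t/2)+Ct^{-8}\le Ct^{-1-a+2\delta}.
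\]
With \eqref{co}, this gives for every $\e>0$
\begin{equation}\label{imp2}
\sqrt I+\|\sigma\|_{L^2}\le Ct^{-(1+a)/2+\e}.
\end{equation}

Now apply Lemma \ref{Ltraj} with $b=Ct^{-a}$ and $L=\log^2t$. It gives
\begin{equation}\label{impinf}
\sigma(t)\le Ct^{-a}.
\end{equation}
It also gives $|\sigma(t)|\le3Lb$ outside a set whose measure decays faster
than every power of $t$. On that set $|\sigma|\le\|\pi\|_{L^\infty}$. Hence,
for $2\le p<\infty$,
\[
\|\sigma\|_{L^p}^p\le(3Lb)^{p-2}\|\sigma\|_{L^2}^2+Ct^{-4p}.
\]
By \eqref{imp2}, for every $\e>0$,
\begin{equation}\label{impp}
\|\sigma\|_{L^p}\le Ct^{-a-(1-a)/p+\e}.
\end{equation}
Taking $p=q$ and using \eqref{Eq}, we obtain $(\mathrm P_{a'})$ with
$1-a'=(1-\frac1{2q})(1-a)$.

\smallskip
\noindent{\bf Step 3. Proof of (2).} After finitely many applications of Step
2, $(\mathrm P_a)$ holds for any prescribed $a<1$. Then \eqref{imp2},
\eqref{impinf} and \eqref{impp} give \eqref{Lrate} for $p\ge2$. The case
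$1\le p<2$ follows from H\"older's inequality on $B_R$ and \eqref{tail}.

\smallskip
\noindent{\bf Step 4. Proof of (3).} Let $0<\delta<1$. The solution is
bounded, so $(\mathrm P_{1-\delta})$ and \eqref{impinf} give
\[
|u|+(\dv u)_+\le C(1+t)^{-1+\delta}\qquad\text{for all }t\ge0.
\]
Up to a large time $t$, a trajectory therefore moves by at most $Ct^\delta$,
and $\log\rho$ decreases along it by at most $Ct^\delta$.

Apply Lemma \ref{Ltraj} with $b=Ct^{-1+\delta}$ and $L=t^{2\Theta\delta}$. A
trajectory with $\sigma(t)<-3Lb$ ends in $\{\pi>b\}\subset B_{Ct^\delta}$. At
time $0$ it was thus in a ball $B_{Ct^\delta}$. The assumption on $\rho_0$
gives $\rho(t-1/b)\ge\exp(-Ct^{\Theta\delta})$ along it. By \eqref{grow},
\[
\|\pi\|_{L^\infty}\ge\rho(t)
\ge\exp\bigl(\tfrac12t^{2\Theta\delta}-Ct^{\Theta\delta}\bigr),
\]
which is false for large $t$. So the set in \eqref{small} is null, and
$\|\sigma(t)\|_{L^\infty}\le Ct^{-1+(2\Theta+1)\delta}$. Since $\delta$ is
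arbitrary, the theorem follows. \qed

\section{Optimality of the decay exponent}

In this section $K$ is any kernel allowed in Theorem \ref{T3}, and $\rho$ is a
bounded global solution.

\subsection{The variation of $\Upsilon_\lambda$}

\begin{lem}\label{Lvol}
There is a constant $C$ such that, for all $\lambda,t>0$,
\begin{equation}\label{vol}
|\Upsilon_\lambda(\rho(t))-\Upsilon_\lambda(\rho_0)|
\le C\int_0^t\sqrt{I(s)}\,ds.
\end{equation}
\end{lem}

\begin{proof}
The distribution $f=\na\rho+\rho\na V$ is bounded in $H^{-1}$ on bounded time
intervals. Up to a normalizing constant,
$I=\int\widehat K|\widehat f|^2d\xi$. Since
$(1+|\xi|^2)\widehat K^2\le C\widehat K$, we get
\[
\|u\|_{H^1}^2\le CI\le C\|f\|_{H^{-1}}^2.
\]
So (DL1) applies, and \eqref{HI} holds with the proof given in Section 2.

Take $\beta(\rho)=\rho/(\rho+\lambda)$ in (DL1). Then
$\beta-\rho\beta'=\beta^2$ and $\beta^4\le\beta$. Therefore
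\[
\Bigl|\frac d{dt}\Upsilon_\lambda(\rho)^2\Bigr|
=\Bigl|\int\beta(\rho)^2\dv u\Bigr|
\le C\,\Upsilon_\lambda(\rho)\sqrt I.
\]
Dividing by $\Upsilon_\lambda(\rho)>0$ and integrating gives \eqref{vol}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Suppose that \eqref{low} fails. Then $H(t)\le Ct^{-1}(\log t)^{-2-\e}$ for
$t\ge2$. By \eqref{HI} and the Cauchy--Schwarz inequality,
\[
\int_2^\infty\sqrt I\,dt\le\sum_{j\ge1}\bigl(2^jH(2^j)\bigr)^{1/2}
\le C\sum_{j\ge1}j^{-1-\e/2}<\infty.
\]
So the right side of \eqref{vol} is bounded, uniformly in $t$ and $\lambda$.
On the other hand, for fixed $\lambda$, Pinsker's inequality gives
\[
|\Upsilon_\lambda(\rho(t))^2-\Upsilon_\lambda(\pi)^2|
\le\lambda^{-1}\|\rho(t)-\pi\|_{L^1}\longrightarrow0
\qquad(t\to\infty).
\]
Letting $t\to\infty$ in \eqref{vol} contradicts \eqref{tails}. This proves
\eqref{low}.

For the kernel \eqref{K}, suppose that one of the upper limits in
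\eqref{low2} is finite. We may assume $\e<1$. Then \eqref{Hp} or \eqref{loj}
gives $H(t)=O(t^{-1-\e/2})$, which contradicts \eqref{low}. \qed

\end{document}
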